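\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline{L}}
\newcommand{\oz}{\overline{z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Singular sums of squares at complex frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BDKT}, Bove, Derridj, Kohn and Tartakoff showed that
$$P=L\ol+\ol|z|^{2k}L,\qquad L=\partial_z+iF_z\partial_t,$$
is hypoelliptic with loss of $\frac{k-1}{m}$ derivatives when $F$ is modeled on
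$|z|^{2m}$. We give a short proof that uses only the first order energy
estimate. After conjugation by a truncated phase, that estimate persists when
the frequency $\tau$ dual to $t$ is given an imaginary part of size
$|\tau|^\eps$, and Cauchy's inequalities then do the localizing. The same
argument applies to every subharmonic $F$ of finite type, which answers a
question of Khanh, Pinton and Zampieri.
\end{abstract}
\maketitle

\section{Introduction and statement of theorems}

J.~J.~Kohn discovered in \cite{K} that a sum of squares of complex vector fields
can lose any number of derivatives and still be hypoelliptic. His example is the
case $F=|z|^2$ of the operator
\begin{equation}\label{P}
P=L\ol+\ol|z|^{2k}L\quad\text{with}\quad
L=\frac{\partial}{\partial z}+iF_z\frac{\partial}{\partial t},
\end{equation}
where $(z,t)\in\C\times\R$, the function $F(z,\oz)$ is smooth and real, and
$k\ge0$ is an integer. Bove, Derridj, Kohn and Tartakoff
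\cite[Theorem 1]{BDKT} then obtained hypoellipticity with loss of
$\frac{k-1}{m}$ derivatives whenever, for an integer $m\geq 1$,
\begin{equation}\label{old}
F_{z\oz}=|z|^{2(m-1)}g,\quad g(0)\ne0,\qquad F_z=\oz|z|^{2(m-1)}h .
\end{equation}

The estimate for compactly supported functions is easy. The difficulty is to
localize it, since it is too weak to absorb the commutator of $P$ with a cut-off
function. Two ways of doing so are given in \cite{BDKT}. One bounds eight
localized quantities simultaneously, among them a norm of $L\ol u$. The other
uses balanced localizations of powers of $\partial_t$, as in Derridj and
Tartakoff \cite{DT}. Khanh, Pinton and Zampieri \cite{KPZ} weakened \eqref{old}
by following the first route. For Kohn's operator there are also proofs by
Parenti and Parmeggiani \cite{PP2}, based on their theory \cite{PP1} of operators
with symplectic characteristics, and by Chinni \cite{Chi}, based on the FBI
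transform.

In this paper we deduce the theorem directly from the easy estimate. The proof
has no second order estimate, no induction on the Sobolev index and no
approximation of the solution by smooth functions, and it does not call on
subelliptic theory for $z\ne0$ or for negative frequencies. Besides Fourier
analysis, it uses the Lax--Milgram lemma, Cauchy's inequalities and microlocal
elliptic regularity.

Let $D\subset\C$ be a bounded domain containing $0$, with $F$ smooth near
$\overline D$. Until Section 6 we assume that, for some $c,C>0$,
\begin{equation}\label{H}
F_{z\oz}\ge c|z|^{2m-2}\quad\text{and}\quad |F|\le C|z|^{2m}\quad\text{on }D.
\end{equation}
This follows from \eqref{old} whenever $g$ has no zero in $\overline D$: subtract
the constant $F(0)$ and, if $g(0)<0$, replace $(F,t)$ by $(-F,-t)$.

On functions $e^{i\zeta t}w(z)$, with $\zeta\in\C$, the operators $L,\ol,P$ act as
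$$L_\zeta=\partial_z-\zeta F_z,\qquad \ol_\zeta=\partial_{\oz}+\zeta F_{\oz},\qquad
P_\zeta=L_\zeta\ol_\zeta+\ol_\zeta|z|^{2k}L_\zeta .$$
All three are polynomials in $\zeta$. We put
$X_\zeta w=(\ol_\zeta w,\ \oz^kL_\zeta w)$, and throughout we write
$$\zeta=\tau+i\sigma,\qquad \ell=\frac{k-1}{m},\qquad \eps=\frac1{4m(k+1)},\qquad
\lambda=|\tau|^{\frac1{2m}},\qquad \mu=|\tau|^{\eps}.$$
Norms and inner products without a subscript are those of $L^2(D)$. The constants
implied by $\lesssim$ do not depend on $\zeta$ or on the function being
estimated.

\begin{proposition}\label{energy}
For real $\tau$ with $|\tau|\ge1$ and $w\in H^1_0(D)$,
\begin{equation}\label{en}
\lambda^{1-k}\|w\|+\lambda\|z^kw\|\lesssim\|X_\tau w\|.
\end{equation}
\end{proposition}

\begin{proposition}\label{complex}
Let $\eta\in C^\infty(\C)$ be real, and constant near $0$. There is a
$\tau_0\ge1$ such that, for $|\tau|\ge\tau_0$ and $|\sigma|\le|\tau|^\eps$, the
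operator $P_\zeta:H^1_0(D)\to H^{-1}(D)$ is invertible and
\begin{equation}\label{res}
\|e^{\mu\eta}P_\zeta^{-1}f\|\lesssim|\tau|^{\ell}\,\|e^{\mu\eta}f\|,
\qquad f\in L^2(D).
\end{equation}
\end{proposition}

\begin{theorem}\label{main}
Assume \eqref{H}. Let $\Omega\subset D\times\R$ be open, $s\in\R$ and
$u\in\mathcal D'(\Omega)$. Then
$$Pu\in H^s_{\rm loc}(\Omega)\implies u\in H^{s-\frac{k-1}{m}}_{\rm loc}(\Omega).$$
In particular, $P$ is hypoelliptic.
\end{theorem}

It is asked in \cite[after Theorem 1.2]{KPZ} whether pseudoconvexity and finite
type alone suffice. With one classical estimate added, our proof shows that they
do.

\begin{theorem}\label{type}
In place of \eqref{H}, assume that $F_{z\oz}\ge0$ near $0$ and that $F_{z\oz}$
vanishes at $0$ to order exactly $2m-2$. Then the conclusion of
Theorem \ref{main} holds when $D$ is a sufficiently small disc about $0$.
\end{theorem}

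The optimality of the loss and analytic hypoellipticity are separate results of
\cite{BDKT}, which we do not revisit.

Several of our ingredients are borrowed. Proposition \ref{energy} is a fixed
frequency form of \cite[Proposition 1.1]{BDKT}, together with the fact, used in
\cite{K} and \cite{KPZ}, that $z^k$ is a subelliptic multiplier; we include a
proof. Separation of the variable $t$ is used for related operators by Christ
\cite{Chr} and by Raich \cite{R}, who also twists derivatives in $\tau$ by a
phase. Parametrices with operator valued symbols go back to Grushin \cite{G}.
Inverting at complex frequencies is the idea behind H\"ormander's criterion for
constant coefficients \cite[\S11.1]{H}, and the weight $e^{\mu\eta}$ is the
device of Combes and Thomas \cite{CT} and Agmon \cite{A}. The step we believe to
be new is the truncated phase of Section 4, which makes these tools work in spite
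of the loss of derivatives.

\section{Preliminary Observations and Lemmas}

The formal adjoint of $L_\zeta$ is $-\ol_{\bar\zeta}$. Hence
\begin{equation}\label{form}
-(P_\zeta w,w')=(X_\zeta w,X_{\bar\zeta}w'),\qquad w,w'\in H^1_0(D).
\end{equation}

\begin{lemma}\label{levi}
For real $\tau$ and $w\in C_0^\infty(D)$,
$\ \|L_\tau w\|^2=\|\ol_\tau w\|^2+2\tau(F_{z\oz}w,w)$.
\end{lemma}
\begin{proof}
Pair the identity $[L_\tau,\ol_\tau]w=2\tau F_{z\oz}w$ with $w$.
\end{proof}

For $\tau=0$ this reads $\|w_z\|=\|w_{\oz}\|$, so Poincar\'e's inequality takes
the form
\begin{equation}\label{poin}
\|w\|\lesssim\rho\,\|w_{\oz}\|\quad\text{if }\supp w\subset\{|z|\le\rho\},
\end{equation}
with a constant independent of $\rho$.

The next two lemmas are the usual reduction to regularity in $t$. Let
$\xi\in\R^2$ be dual to $(\re z,\im z)$, and let $\hat v(\tau)$ denote the Fourier
transform of $v$ in $t$ alone. Let $\HH^s=H^s(\R;L^2(D))$, with squared norm
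$\int(1+\tau^2)^s\|\hat v(\tau)\|^2d\tau$, and let $\HH^\infty=\bigcap_s\HH^s$.
Let $\V$ be the space of distributions of compact support in $D\times\R$ whose
wave front set contains no covector with $\tau=0$. It is preserved by $P$ and by
multiplication by smooth functions.

\begin{lemma}\label{norms}
Let $v\in\V$. Then $\hat v(\tau)\in C_0^\infty(D)$ for every real $\tau$, and for
every real $s$ we have $v\in H^s(\R^3)$ if and only if $v\in\HH^s$.
\end{lemma}
\begin{proof}
Since $v$ has compact support, the condition on its wave front set means that its
full Fourier transform decreases rapidly in some cone $|\xi|\ge A|\tau|$
\cite[Proposition 8.1.3]{H}. In particular it decreases rapidly in $\xi$ for fixed
$\tau$. Outside that cone, $1+|\xi|^2+\tau^2$ is comparable to $1+\tau^2$.
\end{proof}

\begin{lemma}\label{reduce}
If $Pu\in H^s_{\rm loc}(\Omega)$ and $p\in\Omega$, there is a $v\in\V$ such that
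$u-v\in H^{s+2}$ near $p$.
\end{lemma}
\begin{proof}
The principal symbol of $P$ is
$-(1+|z|^{2k})\,|\tfrac12(\xi_1-i\xi_2)+i\tau F_z|^2$. Fix $A>2\sup_D|F_z|$. Then
$P$ is elliptic where $|\xi|\ge A|\tau|$, so $u$ is microlocally in $H^{s+2}$
there \cite[Theorem 18.1.31]{H}. Let $\Gamma$ be a Fourier multiplier of order
zero whose symbol, outside the unit ball, is $1$ for $|\xi|\le A|\tau|$ and $0$
for $|\xi|\ge2A|\tau|$. Take $\varphi\in C_0^\infty(\Omega)$ equal to $1$ near $p$,
and put $v=\varphi\Gamma(\varphi u)\in\V$. Near $p$ we have
$u-v=(1-\Gamma)(\varphi u)$, which is microlocally in $H^{s+2}$ in every
direction.
\end{proof}

\section{Proof of Proposition \ref{energy}}

By density we may take $w\in C_0^\infty(D)$. If $\tau>0$, apply Lemma \ref{levi}
to $\oz^kw$ and note that $L_\tau$ commutes with $\oz^k$. If $\tau<0$, apply it
to $w$ and note that $z^k$ is bounded. In both cases the lower bound in \eqref{H}
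gives
$$\lambda^{m}\|z^{k+m-1}w\|\lesssim\|X_\tau w\|.$$
Write $\|\cdot\|_{\rm in}$ and $\|\cdot\|_{\rm out}$ for the $L^2$ norms over
$|z|<1/\lambda$ and $|z|\ge1/\lambda$. It follows that
\begin{equation}\label{out}
\lambda^{1-k}\|w\|_{\rm out}\le\lambda\|z^kw\|_{\rm out}\lesssim\|X_\tau w\|.
\end{equation}

Let $\chi$ be a cut-off function equal to $1$ for $|z|\le1/\lambda$ and supported
in $|z|\le2/\lambda$, with $|\nabla\chi|\lesssim\lambda$. On its support
$|\tau F|\lesssim1$, by the upper bound in \eqref{H}. Since
$\partial_{\oz}(\chi e^{\tau F}w)=e^{\tau F}(\chi\ol_\tau w+\chi_{\oz}w)$,
inequality \eqref{poin} gives
$$\lambda\|w\|_{\rm in}\lesssim\|\ol_\tau w\|+\lambda\|w\|_{\rm out}.$$
Multiplying by $\lambda^{-k}\le1$ and using \eqref{out}, we obtain
$$\lambda\|z^kw\|_{\rm in}\le\lambda^{1-k}\|w\|_{\rm in}\lesssim\|X_\tau w\|.$$
Together with \eqref{out}, this is \eqref{en}. \qed

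\section{Proof of Proposition \ref{complex}}

Passing from $\tau$ to $\tau+i\sigma$ adds $i\sigma F_{\oz}$ to $\ol_\tau$, and
for large $k$ this term does not vanish fast enough at $0$ to be absorbed by
\eqref{en}. Conjugation by $e^{i\sigma F}$ would remove it, but would put the
factor $e^{-2i\sigma F}$ into the form \eqref{form} and spoil its positivity. We
therefore use the phase $\sigma F$ only where it is small.

Fix a real $\theta\in C_0^\infty(\R)$ with $\theta(x)=x$ near $0$ and
$|\theta|\le\pi/6$, and set
$$\Phi=i\theta(\sigma F)+\mu\eta .$$
Differentiation gives
\begin{equation}\label{conj}
X_\zeta(e^{-\Phi}w)=e^{-\Phi}(X_\tau+R)w,\qquad
X_{\bar\zeta}(e^{\Phi}w)=e^{\Phi}(X_\tau-R)w,
\end{equation}
where $R=(R_1,R_2)$ is the pair of functions
$$R_1=i\sigma F_{\oz}\bigl(1-\theta'(\sigma F)\bigr)-\mu\eta_{\oz},\qquad
R_2=-\oz^k\Bigl(i\sigma F_z\bigl(1+\theta'(\sigma F)\bigr)+\mu\eta_z\Bigr).$$
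The function $1-\theta'$ is bounded and vanishes near $0$, so
$|1-\theta'(\sigma F)|\lesssim|\sigma F|^k\lesssim\mu^k|z|^k$. Likewise
$|\nabla\eta|\lesssim|z|^k$ on $D$. Thus
$|R|\lesssim\mu^{k+1}|z|^k=\lambda^{1/2}|z|^k$, and \eqref{en} yields
$$\|Rw\|\lesssim\lambda^{-1/2}\|X_\tau w\|.$$
Now use \eqref{form}, \eqref{conj} and $\cos2\theta\ge\frac12$. For $|\tau|$ large
and $w\in H^1_0(D)$,
\begin{equation}\label{coer}
\begin{aligned}
-\re\bigl(P_\zeta(e^{-\Phi}w),e^{\Phi}w\bigr)
&=\re\bigl(e^{-2i\theta(\sigma F)}(X_\tau+R)w,\,(X_\tau-R)w\bigr)\\
&\ge\bigl(\tfrac12-C\lambda^{-1/2}\bigr)\|X_\tau w\|^2
\ \ge\ \tfrac14\|X_\tau w\|^2 .
\end{aligned}
\end{equation}

For fixed $\tau$, the norm $\|X_\tau w\|$ is equivalent to that of $H^1_0(D)$, by
\eqref{en} and because $\|w_z\|=\|w_{\oz}\|\le\|\ol_\tau w\|+C|\tau|\|w\|$. By the
Lax--Milgram lemma, $e^{\overline\Phi}P_\zeta e^{-\Phi}$ is an isomorphism of
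$H^1_0(D)$ onto $H^{-1}(D)$, and hence so is $P_\zeta$. Finally, taking
$w=e^{\Phi}P_\zeta^{-1}f$ in \eqref{en} and \eqref{coer}, we find
$$|\tau|^{-\ell}\|w\|^2=\lambda^{2-2k}\|w\|^2\lesssim|(f,e^\Phi w)|
\le\|e^{\mu\eta}f\|\,\|w\|.$$
Since $|e^\Phi|=e^{\mu\eta}$, this is \eqref{res}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The parametrix}
Apply Proposition \ref{complex} with $\eta=0$. As $P_\zeta$ is a polynomial in
$\zeta$ with values in the bounded operators from $H^1_0(D)$ to $H^{-1}(D)$, its
inverse is holomorphic wherever it exists. For real $\tau$ with
$|\tau|\ge2\tau_0$, the disc with center $\tau$ and radius $\frac12|\tau|^\eps$
lies in the region covered by the proposition.

Choose $\beta\in C^\infty(\R)$ equal to $0$ for $|\tau|\le2\tau_0$ and to $1$ for
$|\tau|\ge3\tau_0$, and put $E(\tau)=\beta(\tau)P_\tau^{-1}$. Cauchy's
inequalities on these discs give, in the operator norm of $L^2(D)$,
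\begin{equation}\label{symbol}
\|\partial_\tau^jE(\tau)\|\le C_j(1+|\tau|)^{\ell-j\eps},\qquad j=0,1,2,\dots
\end{equation}
Define the operator $E$ by $\widehat{Ef}(\tau)=E(\tau)\hat f(\tau)$. It maps
$\HH^s$ to $\HH^{s-\ell}$ for every $s$.

\subsection{Localization}
Let $Pu\in H^s_{\rm loc}(\Omega)$ and $p\in\Omega$. Take $v$ from Lemma
\ref{reduce} and set $f=Pv\in\V$. Then $f\in H^s$ near $p$. Since $\ell\ge-1$, it
suffices to show that $v\in H^{s-\ell}$ near $p$.

By Lemma \ref{norms}, $v$ and $f$ lie in $\HH^{-N}$ for some $N$, and
$\hat v(\tau)\in H^1_0(D)$. As $P_\tau\hat v(\tau)=\hat f(\tau)$, the transform of
$v-Ef$ is $(1-\beta)\hat v$. Hence $v-Ef\in\HH^\infty$.

Choose $\chi,\tilde\chi\in C_0^\infty(D)$ and $\psi,\tilde\psi\in C_0^\infty(\R)$
with $\chi(z)\psi(t)=1$ near $p$, $\tilde\chi=1$ near $\supp\chi$ and
$\tilde\psi=1$ near $\supp\psi$. Take the supports so small that
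$\tilde\chi\tilde\psi f\in H^s$, and write
$$f=\tilde\chi\tilde\psi f+\tilde\chi(1-\tilde\psi)f+(1-\tilde\chi)f=f_1+f_2+f_3 .$$

\smallskip\noindent\emph{The term $f_1$.}
By Lemma \ref{norms} we have $f_1\in\HH^s$, so $Ef_1\in\HH^{s-\ell}$.

\smallskip\noindent\emph{The term $f_2$.}
The operator $E$ is convolution in $t$ with the inverse Fourier transform $K(t)$
of $E(\tau)$. By \eqref{symbol}, $t^jK(t)$ is of class $C^n$ in operator norm as
soon as $j\eps>\ell+n+1$. So $K$ is smooth for $t\ne0$. Since $f_2$ has compact
support and vanishes for $t$ near $\supp\psi$, it follows that
$\psi Ef_2\in\HH^\infty$.

\smallskip\noindent\emph{The term $f_3$.}
The closed sets $\supp\chi$ and $\supp(1-\tilde\chi)$ are disjoint. If $0$ belongs
to neither, adjoin it to the first. Choose a real $\eta\in C^\infty(\C)$ equal to
$1$ near the first set and to $0$ near the second. Then $\eta$ is constant near
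$0$, and \eqref{res} with $\sigma=0$ gives
$$\|\chi E(\tau)(1-\tilde\chi)\|\lesssim|\tau|^\ell e^{-|\tau|^\eps}$$
for large $|\tau|$. Therefore $\chi Ef_3\in\HH^\infty$.

\smallskip
Altogether $\chi\psi v\in\HH^{s-\ell}$, and Lemma \ref{norms} gives
$\chi\psi v\in H^{s-\ell}$. \qed

\begin{remark}
The localized estimate of \cite[Proposition 1.2]{BDKT} is now a consequence. Let
$\varphi,\tilde\varphi\in C_0^\infty(D\times\R)$ with $\tilde\varphi=1$ near
$\supp\varphi$. By the theorem, multiplication by $\varphi$ maps the Banach space
$\{u\in H^{-N}:\tilde\varphi Pu\in H^{s+\ell}\}$ into $H^s$. The closed graph
theorem then gives, for all $s$ and $N$,
$$\|\varphi u\|_{H^s}\lesssim\|\tilde\varphi Pu\|_{H^{s+\frac{k-1}{m}}}+\|u\|_{H^{-N}}.$$
The same holds in the setting of Theorem \ref{type}.
\end{remark}

\section{Proof of Theorem \ref{type} (Finite type)}

The Taylor polynomial of $F$ of degree $2m-1$ at $0$ is harmonic, so it equals
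$\re q$ for a holomorphic polynomial $q$. The change of variable
$t\mapsto t+\im q(z)$ replaces $F$ by $F-\re q$ in \eqref{P}. We may therefore
assume the upper bound in \eqref{H}. The lower bound served only to prove
\eqref{out}, and only large $|\tau|$ mattered afterwards. So it is enough to show
that
\begin{equation}\label{mult}
\lambda\|z^kw\|\lesssim\|X_\tau w\|\qquad
\text{for }w\in C_0^\infty(D)\text{ and }|\tau|\text{ large}.
\end{equation}

We use the following estimate of Rothschild and Stein \cite{RS}. If smooth real
vector fields $Y_j$ and their brackets of length at most $r$ span the tangent
space at a point, then
$$\|U\|_{H^{1/r}}\lesssim\sum_j\|Y_jU\|_{L^2}+\|U\|_{L^2}$$
for all smooth $U$ supported in a fixed small neighborhood of that point.

The iterated brackets of $\re L$ and $\im L$ of length $n+2$ produce, up to
nonzero constants, all the fields $(\partial^\alpha F_{z\oz})\partial_t$ with
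$|\alpha|=n$. So the estimate applies at the origin with $r=2m$. Let $D$ be small
and take $U=\psi(t)e^{i\tau t}w(z)$, with a fixed nonzero $\psi\in C_0^\infty(\R)$
supported near $0$. This gives
$$\lambda\|w\|\lesssim\|L_\tau w\|+\|\ol_\tau w\|+\|w\|,$$
and the last term is absorbed when $|\tau|$ is large. Since $F_{z\oz}\ge0$, Lemma
\ref{levi} now gives $\lambda\|w\|\lesssim\|L_\tau w\|$ for $\tau>0$ and
$\lambda\|w\|\lesssim\|\ol_\tau w\|$ for $\tau<0$. Applying the first inequality to
$\oz^kw$ and the second to $w$ proves \eqref{mult}. \qed

\end{document}
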